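\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Gml}{\mathbb{G}_{\mathrm{m,log}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
\newcommand{\fsS}{(\mathrm{fs}/S)}
\newcommand{\finr}{(\mathrm{fin}/S)_{\mathrm{r}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Log extension of finite subgroup schemes]{A short proof of the log extension theorem for finite subgroup schemes of semi-stable abelian varieties}
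\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao proved that a finite subgroup scheme of a semi-stable abelian variety over a complete discrete valuation field extends to a log finite flat subgroup of the associated log abelian variety, and that the quotient is again a log abelian variety. We give a shorter proof. Its main part is a direct proof, using neither models nor cohomology, that weak log abelian varieties are Kummer flat sheaves. Flatness of the extension then follows from the fact that it is both a kernel and an image.
\end{abstract}

\maketitle

\section*{Introduction}
Log abelian varieties, introduced by Kajiwara, Kato and Nakayama in \cite{KKN08}, allow an abelian variety to degenerate without losing its group law. In particular, a semi-stable abelian variety $A_K$ over a complete discrete valuation field is the generic fiber of a log abelian variety $A$ over the valuation ring. Zhao showed in \cite[Thm. 3.2]{Zha20} that any finite subgroup scheme of $A_K$ is the generic fiber of a log finite flat group scheme $F\subset A$ for which $A/F$ is a log abelian variety. Today this can also be obtained by combining Inoue's extension of subgroups by schematic closure \cite[Prop. 4.5]{Ino23} with the general quotient theorem \cite[Thm. 2.1]{KKN26}, whose proof uses weight filtrations, formal algebraization and Artin approximation. Both routes depend on \cite[Thm. 1.1]{Zha20}, which says that weak log abelian varieties are sheaves for the Kummer flat topology.

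In the first section we give a new proof of this sheaf property, see Theorem \ref{thm:sheaf}. The original proof writes $A$ as a quotient $\tilde{A}/\overline{Y}$, handles $\tilde{A}$ through its representable models, and runs two inductions over a stratification of the base, one for descent of $\overline{Y}$ and one for the vanishing of its first higher direct image. We instead descend a given section at a single geometric point, where non-degeneracy kills the obstruction. After a translation, the section then lies in the semi-abelian part near that point, and there descent is known. The case of constant degeneration is \cite[Thm. 2.1 (1)]{Zha17}, and we reprove the part of it that we need. Passing to log points and shrinking covers by openness are devices that occur in \cite[\S 1]{Zha20}, for $\tilde{A}$ and $\overline{Y}$ respectively; the treatment of $\tilde{A}$ there follows \cite[5.3]{KKN15}.

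In the second section we show that a homomorphism $f:A\to A'$ is an isogeny if there is a $g$ with $gf=n$ and $fg=n$, see Proposition \ref{prop:isog}. The kernel of $f$ is finite because it is a kernel inside $A[n]$, and flat because it is the image of $A'[n]$. This replaces the fiberwise study of isogenies in \cite[\S 2]{Zha20} and the comparison of ranks in \cite[Prop. 3.1]{Zha20}.

In the last section we deduce the extension theorem, see Theorem \ref{thm:main}. The construction of $F$ as the kernel of an extended isogeny is Zhao's. We quote two results on log abelian varieties, both due to Kajiwara, Kato and Nakayama and both used in \cite{Zha20} as well. They are the finiteness of $A[n]$ (Theorem \ref{thm:torsion}) and the equivalence of categories that produces $A$ (Theorem \ref{thm:equiv}).

\section*{Notation and conventions}
For an fs log scheme $S$, sheaves are sheaves of abelian groups on the category $\fsS$ of fs log schemes over $S$, and fiber products are taken in that category. A scheme over the underlying scheme of $S$ carries the induced log structure. ``\'Etale'' refers to the classical \'etale topology. A \emph{kfl morphism} is one that is log flat, of Kummer type and locally of finite presentation. Surjective families of kfl morphisms define the Kummer flat (kfl) topology. We write $\mathcal{F}^+$ for the kfl sheafification of an \'etale sheaf $\mathcal{F}$. We use two foundational facts of Kato.
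\begin{enumerate}
\item[(K1)] Representable functors and the functor $\Gml:U\mapsto\Gamma(U,M_U^{\gp})$ are kfl sheaves \cite[Thm. 3.1, Thm. 3.2]{Kat21}.
\item[(K2)] A kfl morphism is an open map \cite[Prop. 2.5]{Kat21}.
\end{enumerate}

We write $\oM_U=M_U/\mathcal{O}_U^{\times}$ additively. A \emph{geometric point} $\bu\to U$ is the spectrum of an algebraically closed field with the log structure induced from $U$. The stalk $P_{\bu}:=\oM_{U,\bu}$ is an fs monoid, and $P_{\bu}^{\gp}$ is free of finite rank. We order $P_{\bu}^{\gp}$ by setting $a\leq b$ if $b-a\in P_{\bu}$.

Let $V\to U$ be a kfl morphism whose image contains that of $\bu$. A geometric point $\bv$ of the non-empty log scheme $V\times_U\bu$ is a geometric point of $V$, said to \emph{lie over} $\bu$. By the Kummer condition and saturation,
\begin{equation}\label{eq:kummer}
P_{\bu}^{\gp}\to P_{\bv}^{\gp}\ \text{ is injective with finite cokernel, and }\ P_{\bu}=P_{\bu}^{\gp}\cap P_{\bv}.
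\end{equation}

\section{Weak log abelian varieties satisfy kfl descent}
In this section $S$ is any fs log scheme. Our goal is the following statement.

\begin{thm}\label{thm:sheaf}
Every weak log abelian variety $A$ over $S$, and in particular every log abelian variety over $S$, is a kfl sheaf.
\end{thm}

We begin by recalling what we need from the definition. For a free abelian group $X$ of finite rank, put $\cH_X(U)=\Hom(X,\Gamma(U,\oM_U^{\gp}))$. Let $Y$ be a second such group, and let $\langle\,,\rangle:X\times Y\to\Gamma(S,\oM_S^{\gp})$ be a pairing. We call $\varphi\in\cH_X(\bu)=\Hom(X,P_{\bu}^{\gp})$ \emph{bounded} if for each $x\in X$ there are $y,y'\in Y$ with
\begin{equation}\label{eq:bounded}
\langle x,y\rangle\leq\varphi(x)\leq\langle x,y'\rangle .
\end{equation}
The sections that are bounded at every geometric point form a subsheaf $\cH_X^{(Y)}$ of $\cH_X$, and the pairing maps the constant sheaf $Y$ into it.

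By \cite[1.6, 1.7]{KKN15}, $A$ is an \'etale sheaf with the two properties below, in which exact sequences and quotients are those of \'etale sheaves. The remaining axiom, on the diagonal of $A$, plays no role in this section.
\begin{enumerate}
\item[(W1)] \'Etale locally on $S$, there are a pairing as above, a semi-abelian scheme $G$, and an exact sequence
\[
0\to G\to A\to D\to 0,\qquad D:=\coker\bigl(Y\to\cH_X^{(Y)}\bigr).
\]
\item[(W2)] Over each geometric point $\bs$ of $S$, the sheaf $A$ comes from a non-degenerate log 1-motive $[Y_0\to L]$. Thus on $(\mathrm{fs}/\bs)$ there are an extension
\[
0\to\Gml^{r}\to L\to B\to 0
\]
of an abelian variety $B$, free abelian groups $X_0,Y_0$ of finite rank, and homomorphisms $Y_0\to L\xrightarrow{\tau}\cH_{X_0}$ with injective composite, such that
\[
A=\tilde{A}/Y_0,\qquad \tilde{A}:=\tau^{-1}\bigl(\cH_{X_0}^{(Y_0)}\bigr).
\]
Here the pairing on $X_0\times Y_0$ is the one given by the composite.
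\end{enumerate}
The usual names for $L$ and $\tilde{A}$ are $G_{\log}$ and $G_{\log}^{(Y_0)}$, see \cite[\S 2, \S 3]{KKN08}.

We must show that the map of \'etale sheaves $A\to A^+$ is an isomorphism. This is \'etale local on $S$, so we assume that the data of (W1) exist over $S$.

\begin{lem}\label{lem:stalk}
For a geometric point $\bu$ of $U\in\fsS$, the restriction map
\[
\varinjlim_{U'}D(U')\longrightarrow D(\bu)=\coker\bigl(Y\to\cH_X^{(Y)}(\bu)\bigr)
\]
is bijective, where $U'$ runs over the \'etale neighborhoods of $\bu$.
\end{lem}
\begin{proof}
Taking the stalk at $\bu$ and taking sections over $\bu$ are exact functors on \'etale sheaves, and they agree on $Y$ and on $\cH_X$. So we only have to extend a bounded $\varphi:X\to P_{\bu}^{\gp}$ to a section of $\cH_X^{(Y)}$ over some $U'$.

Lift the identity of the free group $P_{\bu}^{\gp}$ to a homomorphism $\sigma:P_{\bu}^{\gp}\to\Gamma(U',\oM_U^{\gp})$. As $P_{\bu}$, $X$ and $Y$ are finitely generated, we can shrink $U'$ so that $\sigma(P_{\bu})\subset\Gamma(U',\oM_U)$ and $\sigma(\langle x,y\rangle_{\bu})=\langle x,y\rangle|_{U'}$ for all $x,y$. Applying $\sigma$ to \eqref{eq:bounded} shows that $\sigma\circ\varphi$ is bounded at every geometric point of $U'$.
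\end{proof}

\begin{lem}\label{lem:inj}
The map $A\to A^+$ is injective.
\end{lem}
\begin{proof}
Let $a\in A(U)$ vanish on a kfl cover of $U$. Given a geometric point $\bu$ of $U$, choose a geometric point $\bv$ of the cover lying over it. The map $\cH_X(\bu)\to\cH_X(\bv)$ is injective by \eqref{eq:kummer} and is compatible with the maps from $Y$, so $D(\bu)\to D(\bv)$ is injective. Hence $a$ maps to zero in $D(\bu)$ for every $\bu$. By Lemma \ref{lem:stalk} we get $a\in G(U)$, and then $a=0$ by (K1).
\end{proof}

From now on we regard $A$ as an \'etale subsheaf of $A^+$.

\begin{lem}\label{lem:point}
We have $A(\bu)=A^+(\bu)$ for every geometric point $\bu$ of every $U\in\fsS$.
\end{lem}
\begin{proof}
The map $\bu\to S$ factors through a geometric point of $S$, so (W2) applies over $\bu$. Note first that $L$ is a kfl sheaf (compare \cite[Prop. 2.1]{Zha17}). Indeed, by (K1) and left exactness of sheafification, $0\to\Gml^r\to L^+\to B$ is an exact sequence of \'etale sheaves. Its last map is surjective because $L\to B$ is, so $L=L^+$ by the five lemma.

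Let $a\in A^+(\bu)$. Choose a kfl morphism $V\to\bu$, with $V$ non-empty, such that $a|_V$ is the image of some $\tilde{a}\in\tilde{A}(V)$. Let $\bv$ be a geometric point of $V$, and let $m\geq1$ kill $P_{\bv}^{\gp}/P_{\bu}^{\gp}$. After replacing $V$ by an \'etale neighborhood of $\bv$, the section $m\tau(\tilde{a})$ is the pullback of an element of $\cH_{X_0}(\bu)$. Since $\bu$ has only one point, $V\to\bu$ is still a cover.

On $V\times_{\bu}V$, consider $y:=\mathrm{pr}_1^*\tilde{a}-\mathrm{pr}_2^*\tilde{a}$. Its image in $A\subset A^+$ is zero, so $y$ is a section of $Y_0$. By our choice of $V$ we have $\tau(my)=0$. As $\tau$ is injective on the torsion-free sheaf $Y_0$, we conclude that $y=0$.

Therefore $\tilde{a}$ descends to an element of $L(\bu)$. The image of this element under $\tau$ is bounded at $\bv$, hence at $\bu$ by \eqref{eq:kummer}. So the element lies in $\tilde{A}(\bu)$. Its class in $A(\bu)$ agrees with $a$ on the cover $V$, and is thus equal to $a$.
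\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
Let $a\in A^+(U)$, and let $\bu$ be a geometric point of $U$. It suffices to show that $a$ lies in $A$ on an \'etale neighborhood of $\bu$.

By Lemma \ref{lem:point} we have $a|_{\bu}\in A(\bu)$. By Lemma \ref{lem:stalk} and the surjectivity of $A\to D$, after replacing $U$ by an \'etale neighborhood of $\bu$ there is $b\in A(U)$ with the same image in $D(\bu)$ as $a|_{\bu}$. Replacing $a$ by $a-b$, we may assume that $a|_{\bu}\in G(\bu)$.

Choose a kfl morphism $p:V\to U$ with $a|_V\in A(V)$, together with a geometric point $\bv$ of $V$ lying over $\bu$. Then $a|_V$ maps to zero in $D(\bv)$. By Lemma \ref{lem:stalk}, after replacing $V$ by an \'etale neighborhood of $\bv$ we have $a|_V\in G(V)$. By (K2), $V$ is a kfl cover of the open neighborhood $p(V)$ of $\bu$. By (K1), $G$ is a kfl subsheaf of $A^+$. Hence $a|_{p(V)}$ is a section of $G$, and so of $A$.
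\end{proof}

\section{A criterion for isogenies}
In this section the underlying scheme of $S$ is locally noetherian, and $P_{\bs}$ is $0$ or $\N$ for every geometric point $\bs$ of $S$. For the rest of the paper, exactness, surjectivity and quotients refer to kfl sheaves. This makes sense for log abelian varieties by Theorem \ref{thm:sheaf}. The terminology below is that of \cite[\S 1]{Kat23} and \cite[\S 2]{Zha20}.

\begin{defn}
A kfl sheaf is \emph{classical} if it is represented by a finite flat commutative group scheme with the log structure induced from the base. A \emph{log finite flat group scheme} over $S$ is a kfl sheaf that is represented by an fs log scheme over $S$ and becomes classical on a kfl cover of $S$. These form the category $\finr$. An \emph{isogeny} of log abelian varieties is a surjective homomorphism with kernel in $\finr$.
\end{defn}

\begin{thm}[{\cite[Prop. 18.1 (1)]{KKN15}}]\label{thm:torsion}
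For a log abelian variety $A$ over $S$ and $n\geq1$, the kernel $A[n]$ of $n:A\to A$ belongs to $\finr$.
\end{thm}

Our criterion rests on two lemmas.

\begin{lem}\label{lem:div}
For a log abelian variety $A$ over $S$ and $n\geq1$, the map $n:A\to A$ is surjective.
\end{lem}
\begin{proof}
By (W1), it is enough to divide sections of $G$ and of $\cH_X^{(Y)}$ by $n$, locally for the kfl topology. The map $n:G\to G$ is an isogeny on each fiber, hence an fppf cover by the fibral criterion for flatness. This settles the case of $G$.

Let $\varphi\in\cH_X^{(Y)}(U)$. \'Etale locally, $U$ has a chart by a sharp fs monoid $P$ such that $\varphi$ factors through $P^{\gp}$. On the kfl cover $V=U\otimes_{\Z[P]}\Z[\frac1nP]$ we can then write $\varphi=n\psi$ with $\psi\in\cH_X(V)$. It remains to see that $\psi$ is bounded at each geometric point $\bv$ of $V$.

Given $x\in X$, take $y,y'$ satisfying \eqref{eq:bounded} at $\bv$. The values of the pairing come from $S$, so by our assumption on $S$ each of them is $\geq0$ or $\leq0$ at $\bv$. Replacing $y$ or $y'$ by $0$ if necessary, we may therefore assume that $\langle x,y\rangle\leq0\leq\langle x,y'\rangle$. Then
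\[
n\langle x,y\rangle\leq\langle x,y\rangle\leq n\psi(x)\leq\langle x,y'\rangle\leq n\langle x,y'\rangle .
\]
Since $P_{\bv}$ is saturated, this gives $\langle x,y\rangle\leq\psi(x)\leq\langle x,y'\rangle$.
\end{proof}

The second lemma comes down to the standard fact that a pure submodule of a flat module is flat.

\begin{lem}\label{lem:flat}
If $H_1\to H_2\to H_3$ is an exact sequence with all $H_i$ in $\finr$, then $F:=\ker(H_2\to H_3)$ belongs to $\finr$.
\end{lem}
\begin{proof}
The sheaf $F=H_2\times_{H_3}S$ is representable, so we need only show that it is classical on a kfl cover. We may thus assume that the base has underlying scheme $\Spec C$, with $C$ noetherian, and that all $H_i$ are classical. Then $H_1=\Spec C_1$ with $C_1$ flat over $C$. Also $F=\Spec E$ is a closed subgroup scheme of $H_2$ with the induced log structure, so $E$ is finite over $C$. We have to prove that $E$ is flat.

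The map $H_1\to F$ is an epimorphism of kfl sheaves, and it stays one over $\Spec C/I$ for every ideal $I$ of $C$. The affine line is a kfl sheaf by (K1), so pullback of functions along an epimorphism is injective. Thus $E/IE\to C_1/IC_1$ is injective for every $I$. The case $I=0$ gives $E\subset C_1$, and the general case gives
\[
\Tor_1^C(C_1/E,\,C/I)=\ker(E/IE\to C_1/IC_1)=0 .
\]
Hence $C_1/E$ is flat. As $C_1$ is flat, so is $E$.
\end{proof}

\begin{prop}\label{prop:isog}
Let $f:A\to A'$ and $g:A'\to A$ be homomorphisms of log abelian varieties over $S$ with $gf=n$ and $fg=n$ for some $n\geq1$. Then $f$ is an isogeny.
\end{prop}
\begin{proof}
By Lemma \ref{lem:div} both $fg$ and $gf$ are surjective, so $f$ and $g$ are surjective. From $gf=n$ we get $\ker f\subset A[n]$. A section of $\ker f$ is locally of the form $g(a')$, and then $na'=f(g(a'))=0$. Conversely, $f$ kills $g(A'[n])$. Therefore
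\[
A'[n]\xrightarrow{\ g\ }A[n]\xrightarrow{\ f\ }A'[n]
\]
is exact, and the kernel of its second map is $\ker f$. By Theorem \ref{thm:torsion} and Lemma \ref{lem:flat}, we have $\ker f\in\finr$.
\end{proof}

\section{Extending finite subgroup schemes over the valuation ring}
Now let $R$ be a complete discrete valuation ring with fraction field $K$. Let $S$ be $\Spec R$ with its canonical log structure, for which a uniformiser gives a chart $\N\to R$. This base satisfies the assumptions of the previous section. The log abelian variety appearing in the extension theorem is supplied by the following result of Kajiwara, Kato and Nakayama.

\begin{thm}\label{thm:equiv}
The generic fiber functor is an equivalence from the category of log abelian varieties over $S$ to the category of semi-stable abelian varieties over $K$.
\end{thm}

\begin{rmk}
Theorem \ref{thm:equiv} was announced in \cite[13.4]{KKN15}. For its proof see \cite[\S 4, \S 7]{KKN19}, together with the correction in \cite[C.2]{KKN21}.
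\end{rmk}

\begin{thm}\label{thm:main}
Let $F_K$ be a finite subgroup scheme of a semi-stable abelian variety $A_K$ over $K$, and let $A$ be the log abelian variety over $S$ with generic fiber $A_K$. Then there is a subgroup sheaf $F\subset A$ with generic fiber $F_K$ such that $F$ is a log finite flat group scheme over $S$ and $A/F$ is a log abelian variety over $S$.
\end{thm}
\begin{proof}
The abelian variety $A'_K:=A_K/F_K$ is isogenous to $A_K$, hence semi-stable \cite[\S 7.3]{BLR90}. Let $f_K:A_K\to A'_K$ be the quotient map, and let $n\geq1$ kill $F_K$. Then $g_Kf_K=n$ for some $g_K:A'_K\to A_K$. Since $f_K$ is an epimorphism, we also have $f_Kg_K=n$.

By Theorem \ref{thm:equiv}, $A'_K$ extends to a log abelian variety $A'$, and $f_K$, $g_K$ extend to homomorphisms $f:A\to A'$, $g:A'\to A$ with $gf=n$ and $fg=n$. Proposition \ref{prop:isog} shows that $f$ is surjective and that $F:=\ker f$ belongs to $\finr$. The generic fiber of $F$ is $\ker f_K=F_K$. Finally, $A$ and $A'$ are kfl sheaves by Theorem \ref{thm:sheaf}, so $f$ induces an isomorphism $A/F\cong A'$.
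\end{proof}

\end{document}
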